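\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Remark}{Remark}
\newcommand{\zz}{\mathbb Z}
\newcommand{\XX}{\mathscr X}
\newcommand{\ZK}{\mathcal Z}
\newcommand{\XA}{\underline X,\underline A}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Slant Products and the Cohomology Algebra\\ of Polyhedral Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zheng's description of the cohomology ring of a polyhedral product space as a diagonal tensor product. It applies over the integers to homology split pairs and over a field to all CW-pairs. The isomorphism is given by slant products with homology classes of the pairs, and its multiplicativity comes from the K\"unneth expansion of the diagonals of these classes. As an application, we show that the ring detects the Hopf invariant.
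\end{abstract}

\begin{center}{\bf Table of Contents}\end{center}

Section 1\, Introduction

Section 2\, Character Coproduct

Section 3\, Diagonal Tensor Product

Section 4\, Homology and Cohomology Group

Section 5\, Cohomology Algebra

Section 6\, Restriction Products

\section{Introduction}

Polyhedral product spaces grew out of the moment-angle complexes of toric topology \cite{BP}. Each is assembled from a simplicial complex and a family of pairs of spaces, and one would like to know what each ingredient contributes to the cohomology ring.

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$ and let $(\XA)=\{(X_k,A_k)\}_{k=1}^m$ be CW-pairs. For $\tau\subset[m]$, let $D(\tau)$ consist of the points of $X_1\times\dots\times X_m$ whose $k$-th coordinate lies in $A_k$ for all $k\notin\tau$. The polyhedral product space is
$$Z=\ZK(K;\XA)=\textstyle\bigcup_{\tau\in K}D(\tau).$$
For the pair $(D^2,S^1)$, its cohomology ring is the Tor algebra of the Stanley--Reisner ring of $K$, by work of Franz and of Baskakov, Buchstaber and Panov (see \cite{BBP},\cite{F}). Cai \cite{C} computed the ring for $(D^1,S^0)$, and Franz \cite{F} gave short proofs in both cases. Bendersky and Grbi\'c \cite{BG} gave models for pairs of the form $(CA,A)$.

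General pairs were treated by Zheng \cite{Z1},\cite{Z2}. Bahri, Bendersky, Cohen and Gitler obtained other descriptions from a spectral sequence \cite{B1} and from the stable splitting of $Z$ \cite{B2}. Zheng's theorem says that for homology split pairs, and for all pairs over a field, there is a ring isomorphism
$$H^*(Z)\cong\bigoplus_{\sigma,\omega\subset[m],\ \sigma\cap\omega=\emptyset}
\w H^{*-1}(K_{\sigma,\omega})\otimes H^*_{\sigma,\omega}(\XA).$$
Here $K_{\sigma,\omega}=\{\lambda\subset\omega\mid\lambda\cup\sigma\in K\}$, and $H^*_{\sigma,\omega}(\XA)$ is built from the kernels, cokernels and images of the maps $H^*(X_k)\to H^*(A_k)$. The right side is multiplied factor by factor, using one product that depends only on $K$ and one that depends only on the pairs.

In this paper we give a new proof of this result, which is Theorems 4.8 and 6.9 of \cite{Z1} and Theorems \ref{group} and \ref{main} below. The three groups in the homology sequence of a pair are groups of homotopy classes of maps out of three very small pairs of chain complexes. So a tensor $x$ of $m$ homology classes defines a chain map from the chains of some $K_{\sigma,\omega}$ to those of $Z$. Pulling back $w\in H^*(Z)$ gives a slant product $w/x\in\w H^{*-1}(K_{\sigma,\omega})$, and these slant products are coordinates on $H^*(Z)$. To find the coordinates of a cup product, we only need the homology classes of the diagonals of the factors of $x$.

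The proof in \cite{Z1} retracts the chains of each pair onto a small complex, transfers the diagonal along the retraction, deforms it into a normal form, and verifies that the resulting coalgebra model of $Z$ factors as a diagonal tensor product (Theorems 2.3, 2.7, 2.8, 5.6, 6.4 and 6.7 there). We need no retraction and no coalgebra model. The normal form appears by itself in Theorem \ref{expand} as the K\"unneth decomposition, and the ring isomorphism is then the single formula of Theorem \ref{diagonal}. The only outside tools are cellular approximation, the K\"unneth theorem and elementary homological algebra.

Several ingredients are borrowed. The complexes $T^t$, the universal coproduct and the domain of the map $\Phi$ in Section 4 are Zheng's. Adding one face of $K$ at a time is the filtration of \cite{B1}, and a small complex is mapped into the chains of $Z$ in a similar way in \cite{F}. The cellular diagonal of $Z$ is the one used in \cite{BBP} and \cite{Z1}.

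The statement in \cite{Z1} needs care in three places: the freeness of cokernels, the duals of infinitely generated groups, and the signs of maps of odd degree. We explain each where it arises. Section 6 is not needed for the main theorem. It expresses the product of the pairs by ordinary cup products and ends with an example.

\section{Character Coproduct}

{\bf Notations and Conventions} The coefficient ring $R$ is $\zz$ or a field, and $C_*(X)$ is the cellular chain complex. Products of CW-complexes carry the CW topology, which does not affect singular (co)homology, so $C_*(X\times Y)=C_*(X)\otimes C_*(Y)$. Linear maps may have any degree, and we use the Koszul signs
$$(f\otimes g)(a\otimes b)=(-1)^{|g||a|}f(a)\otimes g(b),\qquad \partial f=df-(-1)^{|f|}fd.$$
A chain map is a map $f$ with $\partial f=0$, and a cocycle is a chain map to $R$. The K\"unneth theorem is used in the form $H_*(C\otimes E)=H_*(C)\otimes H_*(E)$ for free complexes with free homology.

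A {\it pair} is a non-negatively graded free chain complex $C$ with a subcomplex $C'$ spanned by part of a basis. A {\it map of pairs} $C\to E$ is a linear map taking $C'$ into $E'$. Chain maps of pairs $f,g$ are {\it homotopic}, written $f\simeq g$, if $f-g=\partial h$ for a map of pairs $h$. We make $C\otimes E$ a pair with subcomplex $C'\otimes E'$. A CW-pair $(X,A)$ gives the pair $C=C_*(X)$, $C'=C_*(A)$.

\begin{Definition}
Let $\XX=\{\eta,\alpha,\gamma\}$. For $t\in\XX$ define a pair $T^t$ by
$$T^\eta=(R\eta,\,R\eta),\qquad T^\alpha=(R\alpha,\,0),\qquad T^\gamma=(R\beta\oplus R\gamma,\,R\gamma),$$
where $\eta,\alpha,\gamma$ have degree $0$, $\beta$ has degree $1$ and $d\beta=\gamma$. The {\it class} of a chain map of pairs $f\colon T^t\to C$ is, respectively,
$$[f(\eta)]\in H_*(C'),\qquad [f(\alpha)]\in H_*(C),\qquad [f(\beta)]\in H_*(C/C').$$
\end{Definition}

\begin{Lemma}\label{represent}
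Taking the class is a bijection from homotopy classes of chain maps of pairs $T^t\to C$ to the corresponding homology group.
\end{Lemma}

\begin{proof}
For $t=\eta$ or $\alpha$, a chain map is a cycle of $C'$ or $C$, and a null-homotopy is a chain that it bounds. For $t=\gamma$, a chain map $f$ of degree $n$ is determined by $b=f(\beta)$ through $f(\gamma)=(-1)^ndb$. It is a map of pairs exactly when $db\in C'$. A map of pairs $h$ of degree $n+1$ is a free choice of $h(\beta)\in C$ and $h(\gamma)\in C'$, and $(\partial h)(\beta)=dh(\beta)+(-1)^nh(\gamma)$. So $f\simeq0$ exactly when $b\in dC+C'$.
\end{proof}

\begin{Definition}\label{split}
A CW-pair $(X,A)$ is {\it homology split} if the kernel, image and cokernel of $i_*\colon H_*(A)\to H_*(X)$ are free. Over a field this always holds. For such a pair choose splittings
\begin{equation}\label{AX}
H_*(A)=H^\eta\oplus H^\gamma,\qquad H_*(X)=H^\eta\oplus H^\alpha,
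\end{equation}
where $H^\gamma=\ker i_*$, $H^\eta$ is identified with $\im i_*$, and $H^\alpha\cong\coker i_*$.

For $x\in H^t$, choose a chain map of pairs $\hat x\colon T^t\to C$ of degree $|x|$ such that the cycle $\hat x(t)$ represents $x$. This is possible for $t=\gamma$ because a cycle representing $x$ bounds in $X$. We make the choices on a basis, so that $\hat x$ is linear in $x$. By the exact sequence of the pair, $x\otimes z\mapsto[\hat x(z)]$ is an isomorphism
\begin{equation}\label{rel}
(H^\alpha\otimes\alpha)\oplus(H^\gamma\otimes\beta)\cong H_*(X,A).
\end{equation}
\end{Definition}

\begin{Remark}
This is the definition of \cite[Definition 3.2]{Z2}. In \cite{Z1} the freeness of the cokernel is used but not listed, and it cannot be dropped. If $X$ is the mapping cylinder of a degree two self-map of $A=S^1$ and $K=\{\emptyset\}$, the formula would give $H^1(S^1)\cong\zz\oplus\zz/2$.
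\end{Remark}

\begin{Definition}\label{table}
The {\it universal coproduct} consists of the following chain maps of pairs $\psi^t_{rs}\colon T^t\to T^r\otimes T^s$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
$t$&$(r,s)$&\multicolumn{1}{c|}{$\psi^t_{rs}$}\\ \hline
$\eta$&$r,s\in\{\eta,\gamma\}$&$\eta\mapsto r\otimes s$\\ \hline
$\alpha$&$r,s\in\{\eta,\alpha\}$&$\alpha\mapsto r\otimes s$\\ \hline
$\gamma$&$(\gamma,\gamma),\ (\gamma,\eta),\ (\eta,\gamma)$&$\gamma\mapsto r\otimes s$,\quad $\beta\mapsto\beta\otimes\gamma,\ \beta\otimes\eta,\ \eta\otimes\beta$ in turn\\ \hline
$\gamma$&$r,s\in\{\eta,\alpha\}$&$\gamma\mapsto0$,\quad $\beta\mapsto r\otimes s$\\ \hline
\end{tabular}
\end{center}
The maps in the last row have degree $-1$ and the others have degree $0$. Sums over triples $(r,s,t)$ always run over those in the table.
\end{Definition}

Fix a cellular map that is homotopic to the diagonal as a map of pairs $(X,A)\to(X\times X,A\times A)$. It induces a chain map of pairs $\Delta\colon C\to C\otimes C$.

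\begin{Theorem}\label{expand}
For a homology split pair there are linear maps $\chi^t_{rs}\colon H^t\to H^r\otimes H^s$ of degree $-|\psi^t_{rs}|$ such that, for every $x\in H^t$,
\begin{equation}\label{char}
\Delta\hat x\simeq\sum_{r,s}\sum(\hat x'\otimes\hat x'')\,\psi^t_{rs},\qquad\text{where }\ \chi^t_{rs}(x)=\sum x'\otimes x''.
\end{equation}
\end{Theorem}

\begin{proof}
It suffices to treat a basis element $x$. By Lemma \ref{represent}, we only have to give the two sides the same class. By \eqref{AX} and the K\"unneth theorem,
$$H_*(C'\otimes C')=(H^\eta\oplus H^\gamma)^{\otimes2},\qquad H_*(C\otimes C)=(H^\eta\oplus H^\alpha)^{\otimes2}.$$
For $t=\eta$ or $\alpha$, the class of $(\hat x'\otimes\hat x'')\psi^t_{rs}$ is $x'\otimes x''$. So we take the $\chi^t_{rs}(x)$ to be the four components of $\Delta_*x$ in the first or second group.

For $t=\gamma$, the element $\Delta_*x\in H_*(C'\otimes C')$ vanishes in $H_*(C\otimes C)$, so its component in $H^\eta\otimes H^\eta$ is zero. Its other three components define $\chi^\gamma_{rs}(x)$ for the third row of the table. Subtracting the corresponding terms from $\Delta\hat x$ leaves a map $f$ with $[f(\gamma)]=0$ in $H_*(C'\otimes C')$. By exactness, the class $[f(\beta)]$ is the image of some $y\in H_*(C\otimes C)$. The four components of $y$ define $\chi^\gamma_{rs}(x)$ for the last row.
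\end{proof}

\begin{Definition}\label{normal}
Any family $\chi$ satisfying \eqref{char} is a {\it character coproduct} of $(X,A)$. The {\it normal} coproduct is obtained from the universal one by setting the last row of the table to zero. The {\it special} coproduct is obtained by keeping only the maps $\psi^t_{t\eta}$ and $\psi^t_{\eta t}$. The pair is {\it normal} or {\it special} if $\chi^t_{rs}=0$ for all the discarded triples.
\end{Definition}

\begin{Remark}
The coproduct $\psi_{(X,A)}$ of \cite[Definition 6.2]{Z1} is such a family, so our theorem applies to it. Indeed, let $j\colon\bigoplus_tH^t\otimes T^t\to C$ be given by $j(x\otimes z)=\hat x(z)$. Zheng takes a retraction of pairs $q$ for $j$ and deforms $(q\otimes q)\Delta j$, by a homotopy vanishing on $H_*(A)$, to a map $\psi_{(X|A)}$ with coefficients $\psi_{(X,A)}$. Since $jq\otimes jq$ is the identity on the three homology groups of the pair $C\otimes C$, Lemma \ref{represent} gives $\Delta j\simeq(j\otimes j)\psi_{(X|A)}$. This is \eqref{char}, with a sign $(-1)^{|x|}$ in the last row because we write $\beta$ to the right of $x$.
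\end{Remark}

\section{Diagonal Tensor Product}

{\bf Notations and Conventions} The complex $K$ may have ghost vertices or be void. From now on every $(X_k,A_k)$ is homology split, and the choices of Section 2 have been made for it.

\begin{Definition}
For pairs $\underline C=(C_1,\dots,C_m)$, let $\ZK(K;\underline C)$ be the sum over $\tau\in K$ of the subcomplexes of $C_1\otimes\dots\otimes C_m$ whose $k$-th factor is $C_k$ for $k\in\tau$ and $C'_k$ for $k\notin\tau$. Permuting the factors with Koszul signs gives a natural chain map
$$\theta\colon\ZK(K;C_1\otimes E_1,\dots,C_m\otimes E_m)\to\ZK(K;\underline C)\otimes\ZK(K;\underline E).$$
\end{Definition}

\begin{Lemma}\label{tensor}
For chain maps of pairs $f_k\colon C_k\to E_k$, the map $f_1\otimes\dots\otimes f_m$ restricts to a chain map $\ZK(K;\underline C)\to\ZK(K;\underline E)$. Its homotopy class depends only on the homotopy classes of the $f_k$.
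\end{Lemma}

\begin{proof}
A tensor product of maps of pairs preserves the subcomplex of each $\tau$. It is linear in each factor, and if $f_k=\partial h$, then $f_1\otimes\dots\otimes f_m=\pm\,\partial(f_1\otimes\dots\otimes h\otimes\dots\otimes f_m)$.
\end{proof}

\begin{Definition}
Identify $\bt=(t_1,\dots,t_m)\in\XX_m=\XX^m$ with the disjoint sets $\sigma=\{k\mid t_k=\alpha\}$ and $\omega=\{k\mid t_k=\gamma\}$. Put
$$T^\bt(K)=\ZK(K;T^{t_1},\dots,T^{t_m}),\qquad H_*^\bt(\XA)=H_1^{t_1}\otimes\dots\otimes H_m^{t_m}.$$
A basis element of $T^\bt(K)$ is determined by the set $\lambda\subset\omega$ of its $\beta$'s, subject to $\lambda\cup\sigma\in K$, and $d$ is the simplicial boundary. So the homology and cohomology of $T^\bt(K)$ are
$$H_*^\bt(K)=\w H_{*-1}(K_{\sigma,\omega}),\qquad H^*_\bt(K)=\w H^{*-1}(K_{\sigma,\omega}).$$
Let $H^*_\bt(\XA)$ be the graded dual of $H_*^\bt(\XA)$.
\end{Definition}

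If the homology of the pairs is finitely generated in each degree, then $H^*_\bt(\XA)$ is the tensor product of $\ker i_k^*$ for $k\in\sigma$, $\coker i_k^*$ for $k\in\omega$ and $\im i_k^*$ for the other $k$. In general one must use the dual, as the case of a product $X_1\times X_2$ shows. With this reading no finiteness hypothesis is needed.

\begin{Definition}\label{product}
Let $\br,\bs,\bt\in\XX_m$ be such that every $(r_k,s_k,t_k)$ is in the table. Write $\psi_k=\psi^{t_k}_{r_ks_k}$ and $\chi^{t_k}_{r_ks_k}(x_k)=\sum x'_k\otimes x''_k$. Define
\begin{gather*}
\psi^\bt_{\br\bs}=\theta\,(\psi_1\otimes\dots\otimes\psi_m)\colon T^\bt(K)\to T^\br(K)\otimes T^\bs(K),\\
\chi^\bt_{\br\bs}(x_1\otimes\dots\otimes x_m)=\sum(-1)^\varepsilon(x'_1\otimes\dots\otimes x'_m)\otimes(x''_1\otimes\dots\otimes x''_m),\\
\varepsilon=\sum_{k<l}\big(|x''_k||x'_l|+|\psi_k|(|x'_l|+|x''_l|)\big).
\end{gather*}
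Their duals are the {\it restriction products}
$$u\cup_\bt v=(u\otimes v)\,\psi^\bt_{\br\bs}\in H^*_\bt(K),\qquad
\pi_\bt(\xi,\zeta)=(\xi\otimes\zeta)\,\chi^\bt_{\br\bs}\in H^*_\bt(\XA),$$
for $u\in H^*_\br(K)$, $v\in H^*_\bs(K)$, $\xi\in H^*_\br(\XA)$ and $\zeta\in H^*_\bs(\XA)$. Their sums over $\bt$ are products $\cup_K$ on $H^*_{\XX_m}(K)=\bigoplus_\bt H^*_\bt(K)$ and $\pi_{(\XA)}$ on $H^*_{\XX_m}(\XA)=\bigoplus_\bt H^*_\bt(\XA)$. The normal and special coproducts give products $\w\cup_K$ and $\overline\cup_K$ in the same way.

The {\it diagonal tensor product} is
$$H^*_{\XX_m}(K)\otimes_{\XX_m}H^*_{\XX_m}(\XA)=\textstyle\bigoplus_\bt H^*_\bt(K)\otimes H^*_\bt(\XA),$$
with the multiplication $\cup_K\otimes_{\XX_m}\pi_{(\XA)}$ given by
\begin{equation}\label{mult}
(u\otimes\xi)(v\otimes\zeta)=(-1)^{|\xi||v|}\sum_\bt(u\cup_\bt v)\otimes\pi_\bt(\xi,\zeta).
\end{equation}
\end{Definition}

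\begin{Remark}
If no $\psi_k$ is odd, these are the signs of \cite[Definitions 5.4 and 5.5]{Z1}. The signs caused by odd $\psi_k$ are not printed there, but they are necessary. Without them, the map built from $\psi^\gamma_{\gamma\eta},\psi^\gamma_{\alpha\alpha},\psi^\gamma_{\gamma\eta}$ neither commutes nor anticommutes with $d$ on $\beta\otimes\beta\otimes\beta$.
\end{Remark}

\section{Homology and Cohomology Group}

\begin{Definition}
Let $C_k$ be the pair of cellular chains of $(X_k,A_k)$. The cells of $Z$ are products of cells, so $C_*(Z)=\ZK(K;\underline C)$. For $x=x_1\otimes\dots\otimes x_m\in H_*^\bt(\XA)$, Lemma \ref{tensor} gives a chain map
$$\hat x=\hat x_1\otimes\dots\otimes\hat x_m\colon T^\bt(K)\to C_*(Z),$$
and we extend the notation linearly in $x$. The {\it slant product} of $w\in H^*(Z)$ with $x$ is the pullback $w/x=w\hat x\in H^*_\bt(K)$.
\end{Definition}

\begin{Theorem}\label{group}
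For a homology split $Z=\ZK(K;\XA)$,
$$H_*(Z)\cong\textstyle\bigoplus_\bt H_*^\bt(K)\otimes H_*^\bt(\XA),\qquad
H^*(Z)\cong\bigoplus_\bt H^*_\bt(K)\otimes H^*_\bt(\XA).$$
Under the second isomorphism, $u\otimes\xi$ in the summand $\br$ corresponds to the class $w$ such that $w/x=\xi(x)u$ for $x\in H_*^\br(\XA)$ and $w/x=0$ for $x$ of any other index.
\end{Theorem}

\begin{proof}
We show by induction on the number of faces of $K$ that the chain map
$$\Phi\colon\textstyle\bigoplus_\bt H_*^\bt(\XA)\otimes T^\bt(K)\to C_*(Z),\qquad x\otimes z\mapsto\hat x(z),$$
is a homology isomorphism. Both sides are zero for the void complex. Otherwise take a maximal face $\tau$ and divide each side by its subcomplex for $K\setminus\{\tau\}$. After a permutation of factors, the map of quotients is the tensor product over $k$ of the maps
\begin{align*}
(H_k^\alpha\otimes\alpha)\oplus(H_k^\gamma\otimes\beta)&\to C_*(X_k)/C_*(A_k)&&(k\in\tau),\\
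(H_k^\eta\otimes\eta)\oplus(H_k^\gamma\otimes\gamma)&\to C_*(A_k)&&(k\notin\tau),
\end{align*}
whose domains have zero differential. These are homology isomorphisms by \eqref{rel} and \eqref{AX}. So is their tensor product, by the K\"unneth theorem, and the five lemma completes the induction.

Since $H_*^\bt(\XA)$ is free with zero differential, the homology formula follows. A homology isomorphism of non-negatively graded free complexes is a homotopy equivalence. So $w\mapsto(x\mapsto w/x)$ is an isomorphism
$$H^*(Z)\cong\textstyle\bigoplus_\bt\Hom\big(H_*^\bt(\XA),H^*_\bt(K)\big).$$
Finally, $H^*_\bt(K)$ is a finite sum of cyclic modules and $H_*^\bt(\XA)$ is free. So $u\otimes\xi\mapsto(x\mapsto\xi(x)u)$ identifies $H^*_\bt(K)\otimes H^*_\bt(\XA)$ with the summand $\bt$.
\end{proof}

\section{Cohomology Algebra}

The product of the cellular diagonals of the $X_k$ is cellular. The product of their homotopies to the true diagonals keeps each $D(\tau)$ inside $D(\tau)\times D(\tau)$. So the cup product of $Z$ is $w\cup w'=(w\otimes w')\Delta$, where
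$$\Delta=\theta\,(\Delta_1\otimes\dots\otimes\Delta_m)\colon C_*(Z)\to C_*(Z)\otimes C_*(Z).$$

\begin{Theorem}\label{diagonal}
For $w,w'\in H^*(Z)$ and $x\in H_*^\bt(\XA)$,
$$(w\cup w')/x=\sum_{\br,\bs}\sum(-1)^{|w'||x'|}\,(w/x')\cup_\bt(w'/x''),\qquad\text{where }\ \chi^\bt_{\br\bs}(x)=\sum x'\otimes x''.$$
\end{Theorem}

\begin{proof}
Let $x=x_1\otimes\dots\otimes x_m$. By \eqref{char} and Lemma \ref{tensor},
$$\Delta\hat x=\theta\bigotimes_k\Delta_k\hat x_k\ \simeq\ \sum_{\br,\bs}\sum\theta\bigotimes_k\big((\hat x'_k\otimes\hat x''_k)\psi_k\big)
=\sum_{\br,\bs}\sum(\hat x'\otimes\hat x'')\,\psi^\bt_{\br\bs}.$$
In the last step, for all $k<l$, we move $\psi_k$ past $\hat x'_l\otimes\hat x''_l$ and $\hat x''_k$ past $\hat x'_l$. This produces the sign $(-1)^\varepsilon$ that is part of $\chi^\bt_{\br\bs}$. Now compose with $w\otimes w'$ and use $(w\otimes w')(\hat x'\otimes\hat x'')=(-1)^{|w'||x'|}\,w\hat x'\otimes w'\hat x''$.
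\end{proof}

\begin{Theorem}\label{main}
Let $Z=\ZK(K;\XA)$, where the pairs are homology split over $\zz$, or are arbitrary CW-pairs and $R$ is a field. For any choice of character coproducts, the slant products give an isomorphism of graded rings
$$\big(H^*(Z),\cup\big)\cong\big(H^*_{\XX_m}(K)\otimes_{\XX_m}H^*_{\XX_m}(\XA),\ \cup_K\otimes_{\XX_m}\pi_{(\XA)}\big).$$
The same holds with $\w\cup_K$ in place of $\cup_K$ when all the pairs are normal, and with $\overline\cup_K$ when all are special.
\end{Theorem}

\begin{proof}
Let $w$ and $w'$ correspond under Theorem \ref{group} to $u\otimes\xi$ and $v\otimes\zeta$, of indices $\br$ and $\bs$. Only this pair of indices contributes in Theorem \ref{diagonal}, and only terms with $|x'|\equiv|\xi|$ modulo $2$. So for $x\in H_*^\bt(\XA)$,
\begin{align*}
(w\cup w')/x&=\sum(-1)^{(|v|+|\zeta|)|x'|}\,\xi(x')\zeta(x'')\;u\cup_\bt v\\
&=(-1)^{|\xi||v|}\,\pi_\bt(\xi,\zeta)(x)\;u\cup_\bt v.
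\end{align*}
This says that $w\cup w'$ corresponds to the right side of \eqref{mult}. In the normal and special cases, every term involving a discarded triple already has $\pi_\bt=0$.
\end{proof}

\section{Restriction Products}

The product $\cup_\bt$ can be read off the table in Definition \ref{table}. Let $\br,\bs,\bt$ be as in Definition \ref{product}, corresponding to $(\sigma',\omega')$, $(\sigma'',\omega'')$, $(\sigma,\omega)$, and put $\rho=\omega\setminus(\omega'\cup\omega'')$. A simplex $\lambda\in K_{\sigma,\omega}$ is sent to zero by $\psi^\bt_{\br\bs}$ unless $\rho\subset\lambda$. In that case
$$\psi^\bt_{\br\bs}(\lambda)=(-1)^N\mu\otimes\nu,\qquad\mu=\lambda\cap\omega',\quad\nu=(\lambda\cap\omega'')\setminus\omega',$$
where $N$ counts the pairs $k<l$ in $\nu\times\mu$ and in $\lambda\times\rho$.

For $\pi_\bt$, the proof of Theorem \ref{expand} shows that the first three rows of the table are dual to components of the cup products of $A$ and $X$. The next theorem deals with the last row.

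\begin{Theorem}\label{last}
Let $(X,A)$ be homology split.

{\rm(1)} The component $\chi^\gamma_{\eta\eta}$ may be chosen arbitrarily, and $\cup_\bt=0$ whenever some $(r_k,s_k,t_k)$ is $(\eta,\eta,\gamma)$.

{\rm(2)} Let $\xi$ and $\zeta$ be functionals on $H^\alpha$ and $H^s$, where $s\in\{\eta,\alpha\}$. Extend them by zero, using \eqref{rel} and \eqref{AX}, to classes $\xi\in H^*(X,A)$ and $\zeta\in H^*(X)$. Then for $c\in H^\gamma$,
$$(\xi\otimes\zeta)\chi^\gamma_{\alpha s}(c)=\langle\xi\cup\zeta,\hat c(\beta)\rangle,\qquad
(\zeta\otimes\xi)\chi^\gamma_{s\alpha}(c)=\langle\zeta\cup\xi,\hat c(\beta)\rangle.$$
\end{Theorem}

\begin{proof}
(1) The element $\eta\otimes\eta$ lies in the subcomplex of $T^\eta\otimes T^\eta$, so $\psi^\gamma_{\eta\eta}\simeq0$ by Lemma \ref{represent}. Apply this to \eqref{char} and to Lemma \ref{tensor}.

(2) Represent $\xi$ by a cocycle vanishing on $C'$. Then the cocycles $\xi\otimes\zeta$ and $\zeta\otimes\xi$ vanish on $C'\otimes C'$. Evaluate them on the classes of the two sides of \eqref{char}. On the right, only the stated component survives.
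\end{proof}

Our last example shows that the relative cup products in (2) do affect the ring.

\begin{Example}
Let $R=\zz$, let $X$ be the mapping cylinder of a map $S^3\to S^2$ of Hopf invariant $h$, and let $A=S^3$. The map $H^*(X)\to H^*(A)$ does not depend on $h$. The groups $H^\eta,H^\alpha,H^\gamma$ are generated by classes $1,a,c$ of degrees $0,2,3$, and Theorem \ref{last} gives $\chi^\gamma_{\alpha\alpha}(c)=\pm h\,a\otimes a$.

Let $K$ be two points. By Theorem \ref{group}, the cohomology of $Z$ in positive degrees consists of
\begin{itemize}
\item $H^2(Z)=\zz^2$, with indices $(\alpha,\eta)$ and $(\eta,\alpha)$;
\item $H^5(Z)=\zz^2$, with indices $(\alpha,\gamma)$ and $(\gamma,\alpha)$;
\item $H^7(Z)=\zz$, with index $(\gamma,\gamma)$.
\end{itemize}
For $\br=(\alpha,\eta)$, $\bs=(\alpha,\gamma)$ and $\bt=(\gamma,\gamma)$, the map $\psi^\bt_{\br\bs}$ sends the first vertex of $K$ to a generator and the second to zero. So $\cup_\bt$ is an isomorphism, while $\pi_\bt$ is multiplication by $\pm h$. The same holds with the coordinates exchanged, and the other two products of generators of $H^2$ and $H^5$ vanish. Thus $H^2(Z)\cdot H^5(Z)=h\,H^7(Z)$, and the graded ring determines $|h|$.

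This replaces \cite[Example 7.13]{Z1}. The two pairs used there have character coproducts that differ only in $\chi^\gamma_{\eta\eta}$, so by Theorem \ref{last} they give isomorphic rings.
\end{Example}

\end{document}
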